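\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Y}{\mathrm{Y}}
\newcommand{\SY}{\mathrm{SY}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\one}{\mathbf{1}}
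\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks[4]

\begin{document}
\title{Minimalistic Presentations of the Queer Super-Yangian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We reduce the Drinfeld presentation of the super-Yangian $\Y(\q_n)$, due to Chang and Wang, to a minimalistic one. For every $n\geqslant2$, the subalgebra generated by $\U(\q_n)$ and one further element is defined by finitely many linear relations and a single quadratic relation. For $n=1$ it has no finite presentation. The whole of $\Y(\q_n)$ is obtained by adjoining a sequence of commuting generators, none of which is redundant. We also prove that the special super-Yangian is finitely presented if and only if $n\geqslant3$, and that one quadratic relation then suffices.
\bigskip

\noindent\textit{MSC(2020):} 17B37, 17B65, 16S15.
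\bigskip

\noindent\textit{Keywords:} Super-Yangian; Queer Superalgebra; Drinfeld Presentation; Finite Presentation.
\end{abstract}

\section{Introduction}

The Yangian of a simple Lie algebra was first defined by Drinfeld through finitely many generators and relations \cite{D85}. Its current presentation \cite{D88} and its RTT presentation are both infinite. Levendorskii \cite{L93} showed that the modes of degree $0$ and $1$ of the currents satisfy a finite set of defining relations, and Guay, Nakajima and Wendlandt \cite{GNW18} shortened this set to what is now called the minimalistic presentation. Such a presentation allows one to construct homomorphisms and modules by a finite computation.
\medskip

The queer super-Yangian $\Y(\q_n)$ was defined by Nazarov in RTT form \cite{N99}. Stukopin \cite{S07,S18} studied quantizations of type $Q$ following Drinfeld's approach. In \cite{S18} he compared them with Nazarov's algebra for $n=1$ and outlined a strategy for general $n$. A current presentation of $\Y(\q_n)$ for all $n$ was established by Chang and Wang \cite[Theorem 7.1]{CW25} using a block Gauss decomposition. It has $6n-4$ generating series and more than forty families of identities between series, eight of them of Serre type. To our knowledge, no finite counterpart of their theorem has been proved.
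\medskip

In this paper we find such a counterpart and determine exactly when it exists. The algebra $\Y(\q_n)$ itself is not finitely generated, so there are two natural candidates. One is the subalgebra $\Y^\circ(\q_n)$ generated by $\U(\q_n)$ and $J=t_{11}^{(2)}$, which contains all the modes of degree $0$ and $1$. The other is the special super-Yangian $\SY(\q_n)$, the analogue of $\Y(\fsl_n)$. Our results are as follows.
\begin{enumerate}
\item The algebra $\Y^\circ(\q_n)$ is finitely presented if and only if $n\geqslant2$. In that case, apart from relations linear in $J$, its only defining relation over $\U(\q_n)$ is $[h_1^{(2)},h_2^{(2)}]=0$ (Theorems \ref{thm:main} and \ref{thm:sharp}). Unlike for $\Y(\fsl_2)$, no cubic relation is needed when $n=2$.
\item For $n\geqslant2$, the algebra $\Y(\q_n)$ is obtained by adjoining commuting generators $b_2,b_3,\ldots$ and prescribing their brackets with generators of $\q_n$ (Theorem \ref{thm:full}). No Serre relation is imposed beyond those of $\q_n$. No generator $b_k$ and no relation $[b_k,b_l]=0$ can be omitted (Theorem \ref{thm:sharp}).
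\item The algebra $\SY(\q_n)$ is finitely presented if and only if $n\geqslant3$, again with one quadratic relation (Theorems \ref{thm:special} and \ref{thm:notfp}).
\end{enumerate}

The positive results are reduced to the associated graded algebra, a method used for minimalistic presentations of twisted Yangians by Lu \cite{Lu25}. We view the twisted current superalgebra as $\mathfrak{gl}_n(A)$ for a noncommutative superalgebra $A$. The treatment of its root vectors is modelled on the theory of Steinberg Lie algebras \cite{KL82,ZZ20}, while the case $n=2$ depends on the odd generator of $A$. For $n=1$ we use central elements found by Poletaeva and Serganova \cite{PS21}. The negative result for $\SY(\q_2)$ uses the familiar principle that a relation of minimal degree in a Hopf algebra is primitive.
\medskip

Section \ref{se:Yq} fixes the notation, and Section \ref{se:Gauss} derives the relations we need from the RTT relation. Section \ref{se:current} presents the current superalgebra. The main theorems are proved in Section \ref{se:main}, and Section \ref{se:special} treats the special super-Yangian.
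\medskip

{\bf Notations and terminologies:} The ground field is $\C$, and brackets are supercommutators. We write $\one$ for the identity matrix and $\fF(V)$ for the free Lie superalgebra on $V$. For a graded space $M$, the component of degree $r$ is $M_r$. The \emph{symbol} of an element of a filtered algebra is its leading term in the associated graded algebra.

\section{The Queer Super-Yangian}\label{se:Yq}

This section collects the facts we use from \cite{N99} and introduces the two subalgebras.

The superalgebra $\Y=\Y(\q_n)$ is generated by the coefficients of the series $t_{ij}(u)=\delta_{ij}+\sum_{r\geqslant1}t_{ij}^{(r)}u^{-r}$, where $i,j\in\{\pm1,\ldots,\pm n\}$. Their parity is $|i|+|j|$, with $|i|=0$ for $i>0$ and $|i|=1$ for $i<0$. The relations are $t_{-i,-j}(u)=t_{ij}(-u)$ and
\begin{equation}\label{eq:RTT}
\begin{aligned}
(-1)^{|i||k|+|k||l|+|l||i|}[t_{ij}(u),t_{kl}(v)]
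={}&\frac{t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)}{u-v}\\
&-(-1)^{|k|+|l|}\frac{t_{-k,j}(u)t_{-i,l}(v)-t_{k,-j}(v)t_{i,-l}(u)}{u+v}.
\end{aligned}
\end{equation}
It is a Hopf superalgebra with $\Delta t_{ij}(u)=\sum_k(-1)^{(|i|+|k|)(|j|+|k|)}t_{ik}(u)\otimes t_{kj}(u)$. We filter it by $\deg t_{ij}^{(r)}=r-1$. From now on indices are positive, and $\bar t_{ij}(u)=t_{-i,j}(u)$.

Let
$$A=\C\langle x,c\rangle/(c^2+1,\ xc+cx),$$
where $x$ is even of degree $1$ and $c$ is odd of degree $0$. Let $\g=\mathfrak{gl}_n(A)$, spanned by the elements $E_{ij}(a)=E_{ij}\otimes a$. Then $\q:=\g_0$ is isomorphic to $\q_n$. Define a linear map $t:\g\to\Y$ by
$$t(E_{ij}(x^r))=t_{ij}^{(r+1)},\qquad t(E_{ij}(cx^r))=\bar t_{ij}^{\,(r+1)}.$$
The coefficient of $u^{-1}$ in \eqref{eq:RTT} gives
\begin{equation}\label{eq:equiv}
[t(y),t(X)]=t([y,X])\qquad(y\in\q,\ X\in\g).
\end{equation}
The terms of top degree in \eqref{eq:RTT} show that the symbols of the $t(X)$ satisfy the relations of $\g$. In this notation, Nazarov's PBW theorem reads as follows.

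\begin{theorem}\cite[Theorem 2.3]{N99}\label{thm:PBW}
The map $t$ induces an isomorphism $\U(\g)\cong\gr\Y$.
\end{theorem}

We identify $y\in\q$ with $t(y)$, and put
$$x_i=E_{ii}(x),\quad c_i=E_{ii}(c),\quad \kappa=E_{11}(1),\quad J=t(x_1).$$
For $n\geqslant2$ we also put $e=E_{12}(1)$, $\bar e=E_{12}(c)$, $f=E_{21}(1)$, $\bar f=E_{21}(c)$, and let $\q_{n-1}$ be the span of the $E_{ij}(A_0)$ with $i,j\geqslant2$.

In $A$ we have
\begin{equation}\label{eq:A}
[x,cx^r]=-2cx^{r+1},\qquad [cx^r,cx^s]=-\bigl((-1)^r+(-1)^s\bigr)x^{r+s},
\end{equation}
and $[A,A]$ is spanned by the $x^{2r}$ and the $cx^{r+1}$, $r\geqslant0$. Let $\tau_k(X)$ be the coefficient of $x^{2k-1}$ in $\sum_iX_{ii}$. Each $\tau_k$ vanishes on $[\g,\g]$, so
$$\s=\bigcap_{k\geqslant1}\ker\tau_k,\qquad \g^\circ=\bigcap_{k\geqslant2}\ker\tau_k=\s\rtimes\C x_1$$
are ideals of $\g$. Let $A^\circ$ be the span of $x$ and all $x^{2r}$, $cx^r$. By \eqref{eq:A}, it is the Lie superalgebra generated by $x$ and $c$.

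For every $\varphi(u)\in1+u^{-2}\C[[u^{-2}]]$, multiplying all the series $t_{ij}(u)$ and $\bar t_{ij}(u)$ by $\varphi(u)$ defines an automorphism $\mu_\varphi$ of $\Y$.

\begin{definition}
We denote by $\Y^\circ=\Y^\circ(\q_n)$ the subalgebra generated by $\q$ and $J$. The \emph{special super-Yangian} $\SY=\SY(\q_n)$ is the subalgebra fixed by all the $\mu_\varphi$.
\end{definition}

\begin{lemma}\label{lem:gen}
The Lie superalgebra $\g^\circ$ is generated by $\q$ and $x_1$, and $\gr\SY=\U(\s)$. If $n\geqslant2$, then $\s$ is generated by $\q$ and $\s_1$, and $\SY$ is generated by $\q$ and $t(\s_1)$. If $n=1$, then $\SY$ is generated by the elements $\eta_r=(\ad J)^rc_1$, $r\geqslant0$.
\end{lemma}
\begin{proof}
Let $n\geqslant2$ and $i\neq j$. The operators $\ad(x_i-x_j)$ and $\ad c_i$ produce $E_{ij}(A)$ from $E_{ij}(1)$. The brackets $[E_{ij}(a),E_{ji}(b)]$ span the diagonal matrices with trace in $[A,A]$. Thus $\q$ and $\s_1$ generate $\s$, and $x_1$ generates the $\q$-module $\g_1$. For $n=1$, the elements $(\ad x_1)^rc_1$ generate $\s$ by \eqref{eq:A}. This proves the claims on $\g^\circ$ and $\s$.

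The proposed generators of $\SY$ are fixed by every $\mu_\varphi$, and their symbols generate $\U(\s)$. It remains to show that $\gr\SY\subset\U(\s)$. Differentiating $\mu_\varphi$ for $\varphi=1+\epsilon u^{-2k}$ at $\epsilon=0$ gives a derivation that kills $\SY$ and lowers degrees by at least $2k-1$. It induces on $\U(\g)$ the derivation $X\mapsto\tau_k(X)$, $X\in\g$. On $\U(\g)=\U(\s)\otimes\C[E_{11}(x),E_{11}(x^3),\ldots]$ these derivations are the partial derivatives, so their common kernel is $\U(\s)$.
\end{proof}

\section{Relations among the Gauss Generators}\label{se:Gauss}

Here we derive the few relations that enter the presentations. We do not rely on the component formulas in \cite[Theorem 7.1]{CW25}. Let $n\geqslant2$.

The block Gauss decomposition of \cite[Section 3]{CW25} has diagonal blocks with entries $h_i(\pm u)$, $\bar h_i(\pm u)$. We omit the index $1$ from the Gauss generators. Thus $h(u)=t_{11}(u)$, $\bar h(u)=\bar t_{11}(u)$, and the series $e(u),\bar e(u),f(u),\bar f(u)$ are determined by
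\begin{align}
t_{12}(u)&=h(u)e(u)-\bar h(-u)\bar e(u),&\bar t_{12}(u)&=\bar h(u)e(u)+h(-u)\bar e(u),\label{eq:G1}\\
t_{21}(u)&=f(u)h(u)-\bar f(-u)\bar h(u),&\bar t_{21}(u)&=\bar f(u)h(u)+f(-u)\bar h(u).\label{eq:G2}
\end{align}
A superscript $(r)$ denotes the coefficient of $u^{-r}$. We have
\begin{equation}\label{eq:init}
h^{(0)}=1,\quad\bar h^{(0)}=0,\quad e^{(1)}=e,\quad\bar e^{(1)}=\bar e,\quad f^{(1)}=f,\quad\bar f^{(1)}=\bar f,
\end{equation}
and
\begin{equation}\label{eq:h2}
h_i^{(2)}=t(x_i)-\sum_{j<i}\bigl(E_{ij}(1)E_{ji}(1)+E_{ij}(c)E_{ji}(c)\bigr),
\end{equation}
the products being taken in $\U(\q)$. By \eqref{eq:equiv}, the element $D=h_1^{(2)}-h_2^{(2)}$ equals
\begin{equation}\label{eq:D}
D=[[J,e],f]+fe+\bar f\bar e.
\end{equation}
Entries of different diagonal blocks supercommute \cite[Lemma 4.2]{CW25}. In particular, $[h_i^{(2)},h_j^{(2)}]=0$ and $[D,\bar h(u)]=[J,\bar h(u)]$.

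\begin{lemma}\label{lem:rel}
The elements $h^{(2k)}$ commute with each other, and the following identities hold in $\Y$, for $r\geqslant0$ in the first line and $r\geqslant1$ in the others:
\begin{equation}\label{eq:rec}
\begin{aligned}
2\bar h^{(r+1)}&=-[D,\bar h^{(r)}]+c_1h^{(r)}+(-1)^rh^{(r)}c_1,\\
2h^{(r)}&=-[c_1,\bar h^{(r)}]\qquad(r\text{ odd}),\\
e^{(r+1)}&=[J,e^{(r)}]-\kappa e^{(r)}-c_1\bar e^{(r)},\\
\bar e^{(r+1)}&=-[J,\bar e^{(r)}]+\kappa\bar e^{(r)}-c_1e^{(r)},\\
f^{(r+1)}&=-[J,f^{(r)}]-f^{(r)}\kappa+(-1)^r\bar f^{(r)}c_1,\\
\bar f^{(r+1)}&=-[J,\bar f^{(r)}]-\bar f^{(r)}\kappa-(-1)^rf^{(r)}c_1.
\end{aligned}
\end{equation}
\end{lemma}
\begin{proof}
For the indices $\pm1$, relation \eqref{eq:RTT} has the matrix form $RT^1(u)T^2(v)=T^2(v)T^1(u)R$, where $R$ is even and invertible over $\C(u,v)$ \cite[Section 2]{N99}. Multiply by $R^{-1}$, clear denominators and take the ordinary trace. This shows that $h(u)+h(-u)$ commutes with $h(v)+h(-v)$.

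The second line of \eqref{eq:rec} is a case of \eqref{eq:equiv}. The coefficient of $u^{-2}$ in \eqref{eq:RTT} gives, for $l=1,2$,
\begin{align*}
[J,t_{1l}(v)]&=(1-\delta_{1l})v\,t_{1l}(v)+\kappa t_{1l}(v)-c_1\bar t_{1l}(v)-h(v)t_{1l}^{(1)}-\bar h(-v)\bar t_{1l}^{\,(1)},\\
[J,\bar t_{1l}(v)]&=-(1+\delta_{1l})v\,\bar t_{1l}(v)+\kappa\bar t_{1l}(v)+c_1t_{1l}(v)-\bar h(v)t_{1l}^{(1)}+h(-v)\bar t_{1l}^{\,(1)}.
\end{align*}
Since $\kappa$ commutes with $h(v)$ and $\bar h(v)$, the case $l=1$ reads
\begin{equation}\label{eq:Jh}
[J,h(v)]=-c_1\bar h(v)-\bar h(-v)c_1,\qquad [J,\bar h(v)]=-2v\bar h(v)+c_1h(v)+h(-v)c_1.
\end{equation}
This gives the first line of \eqref{eq:rec}. Now put
$$\varepsilon=[J,e(v)]-ve(v)+e-\kappa e(v)-c_1\bar e(v),\qquad
\bar\varepsilon=[J,\bar e(v)]+v\bar e(v)-\bar e-\kappa\bar e(v)+c_1e(v).$$
Substituting \eqref{eq:G1} into the case $l=2$ and using \eqref{eq:Jh}, we obtain
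$$h(v)\varepsilon-\bar h(-v)\bar\varepsilon=0,\qquad\bar h(v)\varepsilon+h(-v)\bar\varepsilon=0.$$
The matrix of this system is the identity modulo $v^{-1}$. Hence $\varepsilon=\bar\varepsilon=0$, which gives the third and fourth lines.

The last two lines follow by applying the anti-involution of \cite[Lemma 2.2 and Proposition 3.3]{CW25}. It reverses products without signs, fixes $J$ and $\kappa$, and sends $c_1$, $e^{(r)}$, $\bar e^{(r)}$ to $-c_1$, $f^{(r)}$, $(-1)^r\bar f^{(r)}$.
\end{proof}

We define commuting even elements $b_1=J,b_2,b_3,\ldots$ by
\begin{equation}\label{eq:b}
1+\sum_{k\geqslant1}h^{(2k)}u^{-2k}=\exp\sum_{k\geqslant1}b_ku^{-2k}.
\end{equation}
The symbol of $b_k$ is $E_{11}(x^{2k-1})$.

\section{The Current Superalgebra}\label{se:current}

In this section we present $\g^\circ$ for $n\geqslant2$, beginning with its component of degree one.

\begin{lemma}\label{lem:deg1}
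The $\q$-module $\g_1$ is defined by the even generator $v=x_1$ and the relations
$$\kappa v=0,\qquad\q_{n-1}v=0,\qquad(c_1-c_2)ev=0,\qquad(c_1-c_2)fv=0.$$
\end{lemma}
\begin{proof}
These relations hold in $\g_1$. So the module $M$ that they define maps onto $\g_1$, and it suffices to prove $\dim M\leqslant2n^2$.

Let $\bar v=c_1v$ and $N=\C v\oplus\C\bar v$. This space is stable under $c_1$ and is killed by $\kappa$ and $\q_{n-1}$. The last two relations say that $e\bar v=-2\bar ev$ and $f\bar v=2\bar fv$. Applying $c_2$ gives $\bar e\bar v=-2ev$ and $\bar f\bar v=-2fv$. Hence there are invertible linear maps $\sigma,\sigma'$ of $N$ such that
\begin{equation}\label{eq:sigma}
E_{1j}(c)w=E_{1j}(1)\sigma w,\qquad E_{j1}(c)w=E_{j1}(1)\sigma'w\qquad(w\in N)
\end{equation}
for $j=2$. Applying $E_{2j}(1)$ and $E_{j2}(1)$ gives the same identities for all $j\geqslant2$.

Let $\fu^+$ and $\fu^-$ be the abelian subalgebras spanned by the $E_{1j}(A_0)$ and by the $E_{j1}(A_0)$, $j\geqslant2$. By \eqref{eq:sigma},
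$$E_{1i}(c)E_{1j}(c)w=E_{1i}(1)E_{1j}(1)\sigma^2w.$$
The left side is skew-symmetric in $i,j$ and the right side is symmetric, so both vanish. With \eqref{eq:sigma} this gives $(\fu^+)^2N=0$. Similarly $(\fu^-)^2N=0$. By the PBW theorem,
$$M=N+\fu^+N+\fu^-N+\fu^-\fu^+N.$$
Elements of $\fu^+$ and $\fu^-$ applied to $N$ supercommute modulo $N$. So \eqref{eq:sigma} shows that $\fu^-\fu^+N\subset N+\sum_{i,j\geqslant2}E_{i1}(1)E_{1j}(1)N$. Therefore $\dim M\leqslant2+4(n-1)+2(n-1)^2=2n^2$.
\end{proof}

\begin{proposition}\label{prop:current}
Let $n\geqslant2$, and let $\fL$ be the quotient of $\q\ltimes\fF(\g_1)$ by the ideal generated by $[x_1,x_2]$. Then the natural surjection $\pi:\fL\to\g^\circ$ is an isomorphism.
\end{proposition}
\begin{proof}
The algebra $\fL$ is graded with finite-dimensional components, and $G=\mathrm{GL}_n(\C)$ acts on it by automorphisms. Applying permutation matrices, we get $[x_i,x_j]=0$ for all $i,j$. Let $\fd_i$ be the subalgebra generated by $x_i$ and $c_i$. Then $[\fd_i,\fd_j]=0$ for $i\neq j$, and $\pi(\fd_i)=E_{ii}(A^\circ)$.
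\medskip

{\bf Step 1: root vectors.} For $i\neq j$, let $\fe_{ij}$ be the span of the elements $(\ad x_i)^rE_{ij}(a)$ with $a\in\{1,c\}$ and $r\geqslant0$. Let $\fe=\bigoplus\fe_{ij}$. Then $\pi$ maps $\fe_{ij}$ bijectively onto $E_{ij}(A)$, and we write $e_{ij}(a)$ for the preimage of $E_{ij}(a)$.

For $a\in\{1,c\}$ we have $[x_j,E_{ij}(a)]=\pm[x_i,E_{ij}(a)]$. Hence $(\ad x_j)^rE_{ij}(a)=\pm(\ad x_i)^rE_{ij}(a)$. The description by $x_i$ shows that $\fe_{ij}$ is stable under $x_i$ and $c_j$, and is killed by $\fd_k$ for $k\neq i,j$. The description by $x_j$ shows that it is stable under $x_j$ and $c_i$. Thus every $\fd_k$ preserves $\fe$ and acts on it as in $\g$.
\medskip

{\bf Step 2: $[\fe_{ij},\fe_{kl}]\subset\fe$ if $\{i,j\}\neq\{k,l\}$.} Choose $p\in\{i,j\}\setminus\{k,l\}$ and $q\in\{k,l\}\setminus\{i,j\}$. By Step 1, the bracket is spanned by the elements
$$(\ad x_p)^r(\ad x_q)^s[E_{ij}(a),E_{kl}(b)],\qquad a,b\in A_0,$$
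and these lie in $\fe$.
\medskip

{\bf Step 3: $[\fe_{ij},\fe_{ij}]=0$.} In the superalgebra $B=A\otimes A$ write $a'=a\otimes1$ and $a''=1\otimes a$. Let $S$ be the unital subalgebra generated by $x'+x''$ and $c'+c''$. The kernel of the map $a\otimes b\mapsto[e_{ij}(a),e_{ij}(b)]$ contains $B_0$. Applying $\ad x_i$ and $\ad c_i$, we see that it contains $N=SB_0$.

Now $[x'+x'',c'+c'']=2(x'c'+x''c'')$ lies in $S$, and $(x'+x'')c''$ lies in $N$. So $x'(c'-c'')\in N$. Since $(c'-c'')^2=-2$, we get $x'\in N$, and then $B_1\subset N$. Consequently $NB_0\subset N$ and $NB_1=SB_1\subset N$. Thus $N$ is a right ideal containing $1$, that is, $N=B$.
\medskip

We now argue by induction. Let $m\geqslant2$ and suppose that $\pi$ is bijective in degrees less than $m$. We identify $\fL$ with $\g^\circ$ in those degrees. Note that $\fL_m=[\fL_1,\fL_{m-1}]$.
\medskip

{\bf Step 4: the vectors of nonzero weight in $\fL_m$ lie in $\fe$.} Put $k_{pq}(a)=[e_{pq}(a),e_{qp}(1)]$. The diagonal part of $\fL_1$ lies in $\sum\fd_i$. The diagonal part of $\fL_{m-1}$ is spanned by elements of $\fd_1$ and by the $k_{pq}(a)=-k_{qp}(a)$, $a\in A_{m-1}$. In view of Steps 1--3, it remains to treat $[k_{pq}(a),e_{ij}(b)]$ for $b\in A_1$.

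If $\{p,q\}\neq\{i,j\}$, this lies in $\fe$ by the Jacobi identity and Steps 2 and 3, because all the intermediate weights are nonzero. Otherwise, apply $\ad e_{ji}(1)$ to $[e_{ij}(a),e_{ij}(b)]=0$. We get
$$[k_{ij}(a),e_{ij}(b)]=-[e_{ij}(a),k_{ij}(b)],$$
which lies in $\fe$ because $k_{ij}(b)\in\fd_i+\fd_j$.
\medskip

{\bf Step 5: coinvariants.} By Step 4, the kernel of $\pi$ in degree $m$ has only the weight zero, so it is a trivial $G$-module. By complete reducibility, it suffices to show that the space of coinvariants $(\fL_m)_G$ has dimension at most $\dim(\g^\circ_m)_G=\dim A^\circ_m$. This number is $2$ for even $m$ and $1$ for odd $m$.

Write $\equiv$ for equality in $(\fL_m)_G$. For $0<r<m$ we have $\fL_r=\fsl_n\otimes A_r\oplus\one\otimes A^\circ_r$. By Schur's lemma, for $a,b$ of positive degrees with sum $m$ there is a super skew-symmetric pairing $\langle a,b\rangle\in(\fL_m)_G$ such that
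$$[X\otimes a,Y\otimes b]\equiv\tr(XY)\langle a,b\rangle\qquad(X,Y\in\fsl_n).$$
Brackets of $\fsl_n\otimes A$ with $\one\otimes A^\circ$ are $\equiv0$. If $a,b\in A^\circ$, then $E_{ii}(a),E_{ii}(b)\in\fd_i$. Taking $X=Y=H:=E_{11}-E_{22}$ and using permutation matrices, we find
\begin{equation}\label{eq:diag}
[E_{11}(a),E_{11}(b)]\equiv\langle a,b\rangle,\qquad[\one\otimes a,\one\otimes b]\equiv n\langle a,b\rangle.
\end{equation}
So $(\fL_m)_G$ is spanned by
$$\langle x,x^{m-1}\rangle,\qquad\langle cx,x^{m-1}\rangle,\qquad\langle x,cx^{m-1}\rangle,\qquad\langle cx,cx^{m-1}\rangle.$$

Let $a,b$ be positive powers of $x$, let $d$ have positive degree, and suppose that the three degrees add up to $m$. Put $a\circ d=\frac12(ad+da)$. The Jacobi identity for $H\otimes a$, $E_{12}(b)$ and $E_{21}(d)$ gives
$$\langle ab,d\rangle=\langle a,b\circ d\rangle+\langle b,a\circ d\rangle.$$
Hence $\langle x^r,x^{m-r}\rangle=r\langle x,x^{m-1}\rangle$ for $0<r<m$. Taking $r=m-1$ and using skew-symmetry, we obtain $m\langle x,x^{m-1}\rangle=0$. Next, $x\circ cx=0$, so $\langle x^{m-1},cx\rangle=\langle x,x^{m-2}\circ cx\rangle$ is a multiple of $\langle x,cx^{m-1}\rangle$. Thus $\dim(\fL_m)_G\leqslant2$.

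Finally, let $m$ be odd, and put $\psi(r)=\langle cx^r,cx^{m-r}\rangle$. For $1\leqslant r\leqslant m-2$, apply $\ad x_1$ to $[E_{11}(cx^r),E_{11}(cx^{m-1-r})]$, which is a multiple of $E_{11}(x^{m-1})$. By \eqref{eq:A} and \eqref{eq:diag}, the sum $\psi(r+1)+\psi(r)$ is a multiple of $\langle x,x^{m-1}\rangle=0$. Therefore $\psi(m-1)=-\psi(1)$. But the pairing is symmetric on odd elements, so $\psi(m-1)=\psi(1)$. Hence $\psi(1)=0$ and $\dim(\fL_m)_G\leqslant1$.
\end{proof}

\section{The Minimalistic Presentation}\label{se:main}

We can now prove the presentations of $\Y^\circ$ and $\Y$, and then examine their sharpness.

\begin{theorem}\label{thm:main}
Let $n\geqslant2$. The superalgebra $\Y^\circ(\q_n)$ is generated by $\U(\q)$ and one even element $J$, subject only to the relations
\begin{gather}
[J,\kappa]=0,\qquad[J,\q_{n-1}]=0,\qquad[c_1-c_2,[J,e]]=[c_1-c_2,[J,f]]=0,\label{eq:R1}\\
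\bigl[J,\ [[J,e],f]+fe+\bar f\bar e\,\bigr]=0.\label{eq:R2}
\end{gather}
In particular, it is finitely presented. Moreover, $\gr\Y^\circ=\U(\g^\circ)$.
\end{theorem}
\begin{proof}
Let $\widehat\Y^\circ$ be the algebra so presented, filtered by $\deg\q=0$ and $\deg J=1$. In $\Y$, the relations \eqref{eq:R1} hold by \eqref{eq:equiv}. By \eqref{eq:D}, relation \eqref{eq:R2} is equivalent to $[h_1^{(2)},h_2^{(2)}]=0$. So there is a filtered homomorphism $\widehat\Y^\circ\to\Y$ with image $\Y^\circ$.

By Lemma \ref{lem:deg1}, the algebra $\gr\widehat\Y^\circ$ is a quotient of $\U(\q\ltimes\fF(\g_1))$. The leading term of \eqref{eq:R2} is $[x_1,x_1-x_2]=-[x_1,x_2]$. Hence Proposition \ref{prop:current} gives maps
$$\U(\g^\circ)\twoheadrightarrow\gr\widehat\Y^\circ\longrightarrow\gr\Y=\U(\g),$$
whose composite is the inclusion. The second map is therefore injective with image $\U(\g^\circ)$, and the theorem follows.
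\end{proof}

\begin{theorem}\label{thm:full}
Let $n\geqslant2$. The super-Yangian $\Y(\q_n)$ is generated by $\U(\q)$ and even elements $b_1=J,b_2,b_3,\ldots$, subject only to \eqref{eq:R1}, \eqref{eq:R2} and, for $k\geqslant2$,
\begin{gather}
[b_k,b_l]=0\qquad(1\leqslant l<k),\label{eq:R3}\\
[b_k,\q_{n-1}]=0,\label{eq:R4}\\
\begin{aligned}
{}[h^{(2k)},e]&=\sum_{r+s=2k}\bigl(h^{(r)}e^{(s)}-(-1)^r\bar h^{(r)}\bar e^{(s)}\bigr),\\
[f,h^{(2k)}]&=\sum_{r+s=2k}\bigl(f^{(s)}h^{(r)}-(-1)^s\bar f^{(s)}\bar h^{(r)}\bigr).
\end{aligned}\label{eq:R5}
\end{gather}
Here $r\geqslant0$ and $s\geqslant1$, and the elements in \eqref{eq:R5} are the expressions in the generators defined by \eqref{eq:b}, \eqref{eq:D} and the recursions \eqref{eq:rec} with initial values \eqref{eq:init}.
\end{theorem}
\begin{proof}
The relations hold in $\Y$. Indeed, \eqref{eq:R3} follows from Lemma \ref{lem:rel}. By \eqref{eq:equiv}, the series $h(u)$ commutes with $\q_{n-1}$, and $[h(u),e]=t_{12}(u)$, $[f,h(u)]=t_{21}(u)$. Together with \eqref{eq:G1} and \eqref{eq:G2}, this gives \eqref{eq:R4} and \eqref{eq:R5}.

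Let $\widehat\Y$ be the algebra so presented, filtered by $\deg b_k=2k-1$. As in the previous proof, the subalgebra $\Gamma\subset\gr\widehat\Y$ generated by $\q$ and $J$ is a quotient of $\U(\g^\circ)$. By induction, each of $h^{(r)},\bar h^{(r)},e^{(r)},\bar e^{(r)},f^{(r)},\bar f^{(r)}$ has degree at most $r-1$ for $r\geqslant1$. So the terms with $r\geqslant1$ in \eqref{eq:R5} have degree at most $2k-2$, and in $\gr\widehat\Y$ we have
$$[b_k,e]=(\ad J)^{2k-1}e,\qquad[f,b_k]=(-\ad J)^{2k-1}f.$$
Since $\q_{n-1}$, $e$ and $f$ generate $\q$, these identities and \eqref{eq:R3}, \eqref{eq:R4} imply $[b_k,\Gamma]\subset\Gamma$. Thus $\gr\widehat\Y$ is spanned by the products of PBW monomials of $\U(\g^\circ)$ with ordered monomials in $b_2,b_3,\ldots$. These products map to a basis of $\U(\g)$. By Theorem \ref{thm:PBW}, the map $\widehat\Y\to\Y$ is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:sharp}
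Let $n\geqslant2$ in {\rm(i)--(iii)}.
\begin{enumerate}
\item[\rm(i)] No $b_k$ lies in the subalgebra generated by $\q$ and the other $b_l$. The algebra $\Y(\q_n)$ is not finitely generated.
\item[\rm(ii)] No single relation $[b_k,b_l]=0$ can be omitted from Theorem \ref{thm:full}.
\item[\rm(iii)] Relation \eqref{eq:R2} cannot be omitted from Theorem \ref{thm:main}.
\item[\rm(iv)] The algebra $\Y^\circ(\q_1)$ is not finitely presented, and $\SY(\q_1)$ is not finitely generated.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For $\varphi=\exp(u^{-2k})$, the automorphism $\mu_\varphi$ fixes $\q$ and the $b_l$ with $l\neq k$, and sends $b_k$ to $b_k+1$. Any finite subset of $\Y$ is fixed by it once $k$ is large.

(ii) Let $W$ be the Weyl algebra with generators $w_k,w_l$ and relation $[w_k,w_l]=1$. Put $w_m=0$ for $m\neq k,l$, and $\varphi(u)=\exp\sum_mw_mu^{-2m}$. In $\Y\otimes W$ replace each $b_m$ by $b_m+w_m$, keeping $\q$.

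The element $D$ and the series $e(u),\bar e(u),f(u),\bar f(u)$ do not change, because $J$ enters their definitions only through brackets with elements of $\Y$. The even part of $h(u)$ is multiplied by $\varphi(u)$. The first two recursions in \eqref{eq:rec} are linear in $h(u),\bar h(u)$, and $\varphi(u)$ is an even series commuting with $\Y$. So they produce $h(u)\varphi(u)$ and $\bar h(u)\varphi(u)$. The relations \eqref{eq:R5} are coefficients of even powers of $u$ in identities that are linear in $h(u),\bar h(u)$, so they remain valid. Clearly \eqref{eq:R1}, \eqref{eq:R2}, \eqref{eq:R4} and the other relations \eqref{eq:R3} also remain valid, while $[b_k+w_k,b_l+w_l]=1$.

(iii) By Lemma \ref{lem:deg1}, the relations \eqref{eq:R1} alone define $\U(\q\ltimes\fF(\g_1))$, in which $[x_1,x_2]\neq0$.

(iv) Put $p_{rs}=[\eta_r,\eta_s]$. By \cite[Lemma 5.1]{PS21}, the elements $p_{0,2k}$ are central in $\Y(\q_1)$. If all the $p_{rs}$ with $r+s=m-1$ are central, then applying $\ad J$ gives $p_{rs}=(-1)^rp_{0m}$ for $r+s=m$. By symmetry these elements vanish when $m$ is odd. So, by induction, every $p_{rs}$ is central.

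Let $\mathfrak l$ be the Lie superalgebra generated by $J$ and $c_1$ with the relations $[J,p_{rs}]=[c_1,p_{rs}]=0$. The same argument shows that $\mathfrak l$ is spanned by $J$, the $\eta_r$ and the $p_{0,2k}$. Their symbols in $\gr\Y$ form a basis of $A^\circ$, so $\Y^\circ(\q_1)\cong\U(\mathfrak l)$. The subalgebra generated by $\eta_0,\ldots,\eta_N$ does not contain $\eta_{N+1}$. By Lemma \ref{lem:gen}, $\SY(\q_1)$ is not finitely generated.

Now map the free algebra $\C\langle J,c_1\rangle$ to $\mathrm{Mat}_3(\C[\lambda])$ by
$$J\mapsto\mathrm{diag}(1,\lambda,0),\qquad c_1\mapsto E_{12}+E_{23}.$$
Then $\eta_r\mapsto(1-\lambda)^rE_{12}+\lambda^rE_{23}$. The ideal of relations of $\U(\mathfrak l)$ is mapped into $\C[\lambda]E_{13}$, on which both generators act by constants from either side. If this ideal were finitely generated, its image would be finite-dimensional. But $[J,p_{rr}]\mapsto2(\lambda-\lambda^2)^rE_{13}$ for every $r$.
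\end{proof}

\begin{remark}
By Theorem \ref{thm:full}, every relation among the Gauss generators, including all the Serre relations, follows from \eqref{eq:R1}--\eqref{eq:R5} and the relations of $\q_n$. We do not claim that the individual relations in \eqref{eq:R1}, \eqref{eq:R4} and \eqref{eq:R5} are independent.
\end{remark}

\section{The Special Super-Yangian}\label{se:special}

We turn to $\SY(\q_n)$ for $n\geqslant2$. Let $\fF=\fF(\s_1)$, let $\fr$ be the kernel of $\fF\to\s$, and let $\fr/[\fF,\fr]=\bigoplus_{m\geqslant2}\mathcal H_m$. Thus $\mathcal H_2=\fr_2$, and $\mathcal H_m$ measures the new relations in degree $m$. Choose an even derivation $\partial$ of $\fF$ of degree one that lifts $\ad x_1$ and kills every $x_i-x_j$.

\begin{lemma}\label{lem:descent}
For each $m\geqslant2$, the map $\partial^{m-2}$ induces a surjection of $\q$-modules $\fr_2\to\mathcal H_m$.
\end{lemma}
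\begin{proof}
The derivation $\partial$ preserves $\fr$. For $y\in\q$, the derivation $[\partial,\ad y]-\ad[x_1,y]$ of $\fF$ takes values in $\fr$, so it maps $\fr\subset[\fF,\fF]$ into $[\fF,\fr]$. The same is true of $\ad[x_1,y]$, because $[x_1,y]\in\s_1$. Hence $\partial$ commutes with $\q$ on $\fr/[\fF,\fr]$.

Let $\fr'$ be the ideal of $\fF$ generated by all the $\partial^k\fr_2$. The Lie superalgebra $(\fF/\fr')\rtimes\C\partial$ is generated in degree one. It maps onto $\bigoplus_{r>0}\g^\circ_r$, bijectively in degrees one and two. By Proposition \ref{prop:current}, the target is defined by relations of degree two. So the map is an isomorphism and $\fr'=\fr$.
\end{proof}

\begin{theorem}\label{thm:special}
Let $n\geqslant3$. The superalgebra $\SY(\q_n)$ is generated by $\U(\q)$ and elements $t(X)$ of parity $|X|$, depending linearly on $X\in\s_1$, subject only to the relations
$$[y,t(X)]=t([y,X])\quad(y\in\q),\qquad\bigl[h_1^{(2)}-h_2^{(2)},\ h_2^{(2)}-h_3^{(2)}\bigr]=0.$$
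Here the differences are expressed in the generators by \eqref{eq:h2}.
\end{theorem}
\begin{proof}
The relations hold in $\SY$. Let $\rho=[x_1-x_2,x_2-x_3]\in\fr_2$ be the leading term of the last one. We claim that $\rho$ generates the $\q$-module $\fr_2$. Granting this, $\partial\rho=0$ and Lemma \ref{lem:descent} give $\mathcal H_m=0$ for $m\geqslant3$. Then $\s=(\q\ltimes\fF)/(\rho)$, and the theorem follows from Lemma \ref{lem:gen} by the argument used for Theorem \ref{thm:main}.

To prove the claim, we show that $\fL=(\q\ltimes\fF)/(\rho)$ maps injectively to $\s$ in degree two. By permuting $\rho$, we see that the span $\ft$ of the $x_i-x_j$ is abelian in $\fL$. Put $\fe_{ij}=\U(\ft)\cdot E_{ij}(A_0)$ and $\fe=\bigoplus\fe_{ij}$.

For $a\in\{1,c\}$, the space $[\ft,E_{ij}(a)]$ is a line. So $\U(\ft)\cdot E_{ij}(a)$ is spanned by the $(\ad y)^rE_{ij}(a)$ for any one $y\in\ft$ that does not kill $E_{ij}(a)$. In particular, $\fe_{ij}$ maps bijectively onto $E_{ij}(A)$. Let $k\neq i,j$. The choices $y=x_i-x_k$ and $y=x_j-x_k$ show that $\fe_{ij}$ is stable under $c_j$ and $c_i$, respectively. The choice $y=x_i-x_j$ for $a=1$ shows that $c_k$ kills the even part of $\fe_{ij}$. The odd part is the image of the even part under $c_i$, and also under $c_j$, so $c_k$ kills all of $\fe_{ij}$.

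Let $\{i,j\}\neq\{k,l\}$. The two roots are linearly independent, so some $y\in\ft$ kills $E_{kl}(1)$ but not $E_{ij}(1)$, and some $y'\in\ft$ does the opposite. Brackets of even elements of $\fe_{ij}$ and $\fe_{kl}$ are then spanned by the $(\ad y)^r(\ad y')^s[E_{ij}(1),E_{kl}(1)]$, which lie in $\fe$. Applying $c_p$ and $c_q$, with $p,q$ as in Step 2 of Proposition \ref{prop:current}, we get $[\fe_{ij},\fe_{kl}]\subset\fe$. It follows that $\fe_{ij}=[\fe_{ik},E_{kj}(1)]$ for $k\neq i,j$, and that this space commutes with $\fe_{ij}$. The diagonal part of $\s_1$ is spanned by $\ft$ and the $[c_i,\ft]$, so it preserves $\fe$. Hence all vectors of nonzero weight in $\fL_2$ lie in $\fe$.

As before, it remains to compare coinvariants. Since $\s_1=\fsl_n\otimes A_1\oplus\C\one\otimes cx$, the space $(\fF_2)_G$ has dimension $3$. Applying $c_1$ and $c_3$ to $\rho$ gives a nonzero multiple of $[E_{11}(cx),E_{33}(cx)]$. Its class in $(\fF_2)_G$ is nonzero, because $E_{11}$ and $E_{33}$ have nonzero trace. So $\dim(\fL_2)_G\leqslant2=\dim(\s_2)_G$.
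\end{proof}

For $n=2$ we need Nazarov's central series $z(u)=1+\sum_{k\geqslant1}z_{2k}u^{-2k}$. It is defined by $\sum_it_{ij}(u)\tilde t_{ki}(u)=\delta_{jk}z(u)$, where $i$ takes both signs and the $\tilde t_{ki}(u)$ are the entries of the inverse matrix. It satisfies $\Delta z(u)=z(u)\otimes z(u)$ \cite[Proposition 3.1 and Corollary 3.3]{N99}, and its coefficients clearly lie in $\SY$. The symbol of $z_{2k}$ is a nonzero multiple of $\one\otimes x^{2k-2}$; see the proof of \cite[Theorem 3.4]{N99}, or \cite[Theorem 8.2]{CW25}. By the PBW theorem, the quotient of $\SY$ by any set of the $z_{2k}$ has as associated graded algebra the quotient of $\U(\s)$ by their symbols.

\begin{theorem}\label{thm:notfp}
The superalgebra $\SY(\q_2)$ is not finitely presented.
\end{theorem}
\begin{proof}
Let $P$ be the quotient of $\SY$ by all the $z_{2k}$. Then $\gr P=\U(\fp)$, where $\fp$ is the quotient of $\s$ by the span of the $\one\otimes x^{2k}$, $k\geqslant0$. We shall construct a derivation of $P$ and show that it does not lift when only finitely many $z_{2k}$ are factored out. Let $V(k)$ be the simple $\fsl_2$-module of highest weight $k$, and let $H=E_{11}-E_{22}$.
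\medskip

{\bf Step 1: every even $\q$-homomorphism $\mathcal H_m\to\fp_d$ is zero.} By Lemma \ref{lem:descent} we may take $m=2$. The even part of $\s_1$ is $V(2)$, and its odd part is $V(2)\oplus V(0)$. Both parts of $\s_2$ are $V(2)\oplus V(0)$. Decomposing $\fF_2$, we find that $\fr_2$ has even part $V(4)\oplus V(2)\oplus V(0)$ and odd part $V(4)\oplus V(2)$.

Let $N$ be the $\q$-submodule generated by the two copies of $V(4)$. It contains
$$\bigl[\bar f,[E_{12}(cx),E_{12}(cx)]\bigr]=2[H\otimes x,E_{12}(cx)].$$
This element is not in $V(4)$, since the tensor $H\otimes E_{12}$ is not symmetric. So $N$ contains the odd $V(2)$. The odd operator $c_1$ is invertible on the weight space where $\kappa=1$, so $N$ contains the even $V(2)$ as well. Thus $\fr_2/N$ is even and $\fsl_2$-trivial. But $\fp_d$ contains neither $V(4)$ nor an even $V(0)$.
\medskip

{\bf Step 2: an auxiliary grading.} We assign \emph{charges} as follows:
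$$\begin{array}{c|cccccc}
\text{subspace}&\fsl_2\otimes1&\fsl_2\otimes c&\C\one\otimes c&\fsl_2\otimes x&\fsl_2\otimes cx&\C\one\otimes cx\\ \hline
\text{charge}&0&1&-1&0&-1&1
\end{array}$$
For $X,Y\in\fsl_2$ we have $XY+YX=\tr(XY)\one$. For all $X,Y\in\mathfrak{gl}_2$,
\begin{gather*}
[X\otimes c,Y\otimes c]=-(XY+YX)\otimes1,\qquad[X\otimes c,Y\otimes x]=(XY+YX)\otimes cx,\\
[X\otimes c,Y\otimes cx]=-[X,Y]\otimes x.
\end{gather*}
Hence charge is a grading of the Lie superalgebra $\fp_0=\q/\C\one$ and of its module $\s_1$.

The elements of $\q$ are primitive. For $X\in\s_1$ we have $\Delta t(X)=t(X)\otimes1+1\otimes t(X)+\Omega(X)$, with an even equivariant map $\Omega:\s_1\to\q\otimes\q$. Let $\mathbf J(X)$ be $t(X)$ minus one half of the image of $\Omega(X)$ under multiplication. Then $\mathbf J$ is equivariant and
\begin{equation}\label{eq:cop}
\Delta\mathbf J(X)=\mathbf J(X)\otimes1+1\otimes\mathbf J(X)+\delta(X),
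\end{equation}
where $\delta:\s_1\to\Lambda^2\q$ is the super skew-symmetric part of $\Omega$.

The even copies of $V(2)$ in $\Lambda^2\fp_0$ lie in $\Lambda^2(\fsl_2\otimes1)$ and in $(\fsl_2\otimes c)\wedge(\one\otimes c)$, so they have charge $0$. Since $\fsl_2\otimes x$ generates the module $\s_1$, the induced map $\delta:\s_1\to\Lambda^2\fp_0$ preserves charge.
\medskip

{\bf Step 3: the grading descends to $P$.} Let $\mathcal F=\U(\q\ltimes\fF)$, filtered by degree, with the coproduct given by \eqref{eq:cop}. The map $X\mapsto\mathbf J(X)$ gives a surjection $\mathcal F\to\SY$ that respects coproducts. Let $I$ be its kernel and $I_m$ the part of $I$ of degree at most $m$. By Lemma \ref{lem:gen}, $\gr I$ is the ideal generated by $\fr$.

Let $\pi:\mathcal F\to P$ be the projection. It factors through $\U(\fp_0\ltimes\fF)$, which is graded by charge. Let $\theta:\mathcal F\to P$ be the derivation along $\pi$ that multiplies each generator by its charge. We have
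\begin{equation}\label{eq:coder}
\Delta\theta=(\theta\otimes\pi+\pi\otimes\theta)\Delta,
\end{equation}
because both sides are derivations along $\Delta\pi$ and they agree on generators by Step 2.

We prove $\theta(I_m)=0$ by induction on $m$, starting from $I_1=0$. The restriction of $\theta$ to $I$ is a bimodule map. If $\theta(I_{m-1})=0$, then $\theta$ induces a map of $\U(\q)$-bimodules on $I_m/I_{m-1}$. This map vanishes on the part generated by relations of lower degree. It is therefore determined by an even $\q$-homomorphism $\phi:\mathcal H_m\to P$.

Let $r\in I_m$ have symbol in $\fr_m$. This symbol is primitive, so $\Delta r-r\otimes1-1\otimes r$ has degree less than $m$. It also maps to zero in $\SY\otimes\SY$. Choosing a basis of $\mathcal F$ adapted to both $I$ and the filtration, we see that it lies in $I_{m-1}\otimes\mathcal F+\mathcal F\otimes I_{m-1}$. By \eqref{eq:coder}, $\theta(r)$ is primitive.

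Suppose that $\phi\neq0$, and let $d$ be the largest degree of an element in its image. The primitive elements of $\U(\fp)$ form $\fp$. So taking symbols in degree $d$ gives a nonzero even homomorphism $\mathcal H_m\to\fp_d$, contrary to Step 1. Hence $\theta(I)=0$.
\medskip

{\bf Step 4: conclusion.} Let $\mathcal T$ be the free algebra on the sum of the six subspaces in the table. It maps onto $\SY$, using $\mathbf J$ in degree one. Call the kernel $K$. Let $\tilde\theta:\mathcal T\to\SY$ be the charge derivation of $\mathcal T$ followed by this projection. By Step 3, $\tilde\theta(K)$ lies in the ideal generated by all the $z_{2k}$.

Suppose that $\SY$ is finitely presented. Then $K$ is a finitely generated ideal, so $\tilde\theta(K)\subset(z_2,\ldots,z_{2N})$ for some $N\geqslant1$. Thus $\tilde\theta$ induces a filtered derivation $\SY\to\SY/(z_2,\ldots,z_{2N})$. Passing to graded algebras, we get a derivation
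$$\U(\s)\longrightarrow\U\bigl(\s/\mathrm{span}\{\one\otimes x^{2k}:0\leqslant k<N\}\bigr)$$
that multiplies each Lie monomial in the generators by its total charge.

The spaces $\fsl_2\otimes x^r$ are spanned by monomials of charge $0$. Hence $\fsl_2\otimes cx^{2N}=[\fsl_2\otimes c,\fsl_2\otimes x^{2N}]$ has charge $1$, and $\fsl_2\otimes cx^{2N-1}=[\one\otimes c,\fsl_2\otimes x^{2N-1}]$ has charge $-1$. By \eqref{eq:A},
$$2\,(\one\otimes x^{2N})=-[H\otimes c,H\otimes cx^{2N}]=[H\otimes cx,H\otimes cx^{2N-1}].$$
The two brackets have charges $2$ and $-2$. So $\one\otimes x^{2N}$ vanishes in the target, which is false.
\end{proof}

\end{document}
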